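\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand{\odd}{\chi_o}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title{A counting proof of the asymptotic Odd Colouring Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper colouring of a graph is \emph{odd} if each non-isolated vertex sees some colour an odd number of times among its neighbours. Dai, Ouyang, and Pirot showed that $\Delta+\ceil{4(\ln\Delta+\ln\ln\Delta+3)}$ colours suffice for an odd colouring of any graph of maximum degree $\Delta$, which confirms a conjecture of Caro, Petru\v{s}evski, and \v{S}krekovski asymptotically. We give a short proof of their theorem by one counting induction, with no probabilistic tools and no separate argument for small $\Delta$. It yields the smaller bound $\Delta+\ceil{2\ln\Delta+3\ln\ln\Delta}+12$ for every $\Delta\ge 2$.
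\end{abstract}

\maketitle

\section{Introduction}

\noindent
Throughout, graphs are finite and simple, $N(v)$ is the open neighbourhood of a vertex $v$, and $[k]\coloneqq\{1,\ldots,k\}$. We abbreviate $S\setminus\{v\}$ to $S-v$. Given a colouring of a set $X$ of vertices, an \emph{odd colour} of $X$ is a colour carried by an odd number of its elements. Cheilaris, Keszegh, and P\'alv\"olgyi~\cite{CKP13} studied colourings of hypergraphs in which each edge has an odd colour. These relax \emph{conflict-free} colourings, where each edge must contain some colour exactly once.

\subsection{Odd colourings}
Following Petru\v{s}evski and \v{S}krekovski~\cite{PeSk22}, we call a proper colouring of a graph $G$ \emph{odd} if every non-empty neighbourhood has an odd colour, and we write $\odd(G)$ for the fewest colours in such a colouring. Caro, Petru\v{s}evski, and \v{S}krekovski predicted that the parity requirement does not raise the greedy bound for proper colourings.

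\begin{conj}[Caro, Petru\v{s}evski, \v{S}krekovski {\cite[Conjecture 5.5]{CPS22}}]\label{conj:odd}
Every connected graph $G$ with maximum degree $\Delta\ge 3$ satisfies $\odd(G)\le\Delta+1$.
\end{conj}

Dai, Ouyang, and Pirot came within a logarithmic term of this bound.

\begin{thm}[Dai, Ouyang, Pirot \cite{DOP24}]\label{thm:dop}
If $G$ has maximum degree $\Delta\ge 2$, then
\[\odd(G)\le\Delta+\ceil{4(\ln\Delta+\ln\ln\Delta+3)}.\]
\end{thm}

The assumption $\Delta\ge2$ is only there for $\ln\ln\Delta$ to be defined; when $\Delta\le 1$, every proper colouring is odd. The purpose of this note is to give a simpler proof of Theorem~\ref{thm:dop}. The argument also halves the coefficient of $\ln\Delta$.

\begin{thm}\label{thm:main}
If $G$ has maximum degree $\Delta\ge 2$, then
\[\odd(G)\le\Delta+\ceil{2\ln\Delta+3\ln\ln\Delta}+12.\]
\end{thm}

Theorem~\ref{thm:main} implies Theorem~\ref{thm:dop} for every $\Delta\ge 2$. Indeed, before rounding, the two bounds differ by $2\ln\Delta+\ln\ln\Delta\ge\ln(4\ln 2)>0$.

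\subsection{Earlier proofs and the counting method}
The proof in~\cite{DOP24} colours the vertices of large degree at random, and the other vertices greedily. The random step is analysed through a resampling procedure, a tail estimate for an associated random walk, and the lopsided Lov\'asz Local Lemma. Small values of $\Delta$ are covered by a second theorem, $\odd(G)\le\lfloor 3\Delta/2\rfloor+2$.

Asymptotic results are also known for proper colourings that are conflict-free on neighbourhoods, and these colourings are odd. Liu and Reed~\cite{LiRe24} showed that $\Delta+O(\Delta^{2/3}\ln\Delta)$ colours suffice. Chuet, Dai, Ouyang, and Pirot~\cite{CDOP25} reduced this to $\Delta+O(\ln\Delta)$, with a much larger constant than in Theorem~\ref{thm:dop}. They use a random recolouring in many rounds, controlled by Chernoff's bounds and the Local Lemma.

We keep two ideas from~\cite{DOP24}: vertices of small degree are coloured last, and only logarithmically many vertices of a large neighbourhood are examined. We replace the probabilistic analysis with the counting method of Rosenfeld~\cite{Ros20}, developed further by Wanless and Wood~\cite{WaWo22}. In this method, one shows that each new vertex multiplies the number of partial colourings by at least a fixed factor.

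The closest earlier use of the method is by Cranston and Liu~\cite{CrLi24}, who obtained proper conflict-free colourings with about $1.656\Delta$ colours, and our induction has the same outline as theirs. They describe a bad colouring by the partition into colour classes of an entire neighbourhood, and they work with a factor linear in $\Delta$. The new point here is that it is enough to describe a small subset $M$ of the neighbourhood. If the neighbourhood has no odd colour, then the odd colours of $M$ can be read off from the rest of it. This allows a factor logarithmic in $\Delta$.

\subsection{Organisation of the paper}
Section~\ref{sec:estimate} contains the one numerical estimate that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In Section~\ref{sec:extensions}, we note that the proof also applies to lists and to hypergraphs.

\section{An elementary estimate}\label{sec:estimate}

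\begin{lemma}\label{lem:estimate}
Let $\Delta\ge2$ and $m\coloneqq\ceil{2\ln\Delta+3\ln\ln\Delta}+11$. Then $m!\,m^{1-m}e^{m/2}\le 1/\Delta$.
\end{lemma}

\begin{proof}
Write $\ell\coloneqq\ln\Delta>3/5$. Since $\ln\ell\le\ell-1$, we have $m\le 5\ell+9\le 20\ell\le e^3\ell$. The definition of $m$ also gives $e^{m/2}\ge e^{11/2}\ell^{3/2}\Delta$. By the standard Stirling bound $m!\le e\sqrt{m}\,(m/e)^m$,
\[
m!\,m^{1-m}e^{m/2}\le\frac{e\,m^{3/2}}{e^{m/2}}\le\frac{e\,(e^3\ell)^{3/2}}{e^{11/2}\ell^{3/2}\Delta}=\frac1\Delta.\qedhere
\]
\end{proof}

\section{Counting odd colourings}\label{sec:main}

\subsection{Set-up}
Let $G$ have maximum degree $\Delta\ge2$. Take $m$ as in Lemma~\ref{lem:estimate}, and put $k\coloneqq\Delta+m+1$, which is the bound in Theorem~\ref{thm:main}. Let $V^+$ be the set of vertices of degree at least $m$.

For $S\subseteq V(G)$, a colouring $\sigma\colon S\to[k]$ is \emph{valid} if it is proper on $G[S]$ and every non-empty neighbourhood $N(u)$ contained in $S$ has an odd colour. Here neighbourhoods are taken in $G$, and $u$ need not belong to $S$. Let $c(S)$ be the number of valid colourings of $S$. Note that $c(\emptyset)=1$, that restrictions of valid colourings are valid, and that a valid colouring of $V(G)$ is an odd colouring of $G$.

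Let $v\in S$. A valid colouring of $S-v$, extended by a colour for $v$, remains valid exactly when each neighbour $u$ of $v$ satisfies the following two constraints.
\begin{itemize}
\item[(P)] If $u\in S$, then $u$ and $v$ have different colours.
\item[(O)] If $N(u)\subseteq S$, then $N(u)$ has an odd colour.
\end{itemize}
Each constraint excludes at most one colour for $v$. This is clear for (P), and (O) fails only if $v$ receives the unique odd colour of $N(u)-v$.

\subsection{Colouring vertices of large degree}

\begin{lemma}\label{lem:count}
If $v\in S\subseteq V^+$, then $c(S)\ge m\cdot c(S-v)$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. Whenever $v\in A\subseteq S$, applying the induction hypothesis $|A|-1$ times to subsets of $S-v$ gives
\begin{equation}\label{eq:ih}
c(S\setminus A)\le m^{1-|A|}\,c(S-v).
\end{equation}

Let us extend the valid colourings of $S-v$ to $v$ in all possible ways while enforcing just one constraint for each neighbour $u$ of $v$, namely (P) if $u\in S$ and (O) if $u\notin S$. At most $\Delta$ colours are excluded, so the resulting set $\cE$ of colourings has size at least $(m+1)\,c(S-v)$. A colouring in $\cE$ is valid unless it violates (O) at some $u\in N(v)\cap S$. Let $\cB_u$ be the set of colourings in $\cE$ that do so at $u$. There are at most $\Delta$ choices of $u$, so it suffices to prove that $|\cB_u|\le c(S-v)/\Delta$.

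Fix $u\in N(v)\cap S$. We may assume that $N(u)\subseteq S$, as otherwise $\cB_u$ is empty. Since $u\in V^+$, we can fix a set $M\subseteq N(u)$ of size $m$ that contains $v$.

Given $\sigma\in\cB_u$, split $M$ into as many disjoint monochromatic pairs as possible, and call the remaining vertices \emph{single}. The single vertices have distinct colours, and these are precisely the odd colours of $M$. As $N(u)$ has no odd colour,
\begin{equation}\label{eq:parity}
\text{the colours of the single vertices are precisely the odd colours of $N(u)\setminus M$.}
\end{equation}
The \emph{record} of $\sigma$ consists of the set of pairs and the list of the single vertices in increasing order of colour. The colours themselves are not recorded. There are at most
\[\binom{m}{2j}\cdot\frac{(2j)!}{2^j j!}\cdot(m-2j)!=\frac{m!}{2^j j!}\]
records with $j$ pairs.

Fix a record with $j$ pairs. Let $A$ consist of the single vertices and one vertex from each pair, chosen so that $v\in A$; thus $|A|=m-j$. A colouring $\sigma\in\cB_u$ with this record is determined by its restriction to $S\setminus A$. Indeed, a paired vertex of $A$ has the colour of its partner, while \eqref{eq:parity} and the recorded order give the colours of the single vertices. This restriction is valid, because $S\setminus A\subseteq S-v$. So at most $c(S\setminus A)$ colourings have this record. By \eqref{eq:ih} and Lemma~\ref{lem:estimate},
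\[
|\cB_u|\le\sum_{j=0}^{\lfloor m/2\rfloor}\frac{m!}{2^j j!}\,m^{1-m+j}\,c(S-v)
\le m!\,m^{1-m}e^{m/2}\,c(S-v)\le\frac{c(S-v)}{\Delta}.\qedhere
\]
\end{proof}

\subsection{Colouring vertices of small degree}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:count} gives $c(V^+)\ge m^{|V^+|}>0$, so $V^+$ has a valid colouring. We extend it to the remaining vertices one at a time. For each such vertex $v$, the constraints (P) and (O) exclude at most $2\deg(v)\le\Delta+m-1<k$ colours, so the colouring can be kept valid. We end with an odd colouring of $G$ with at most $k$ colours.
\end{proof}

\section{Lists and general hypergraphs}\label{sec:extensions}

\begin{rk}
We only used that each vertex has $k$ colours to choose from, and that the colours are linearly ordered. Theorem~\ref{thm:main} therefore holds for list colourings, with the same proof.
\end{rk}

\begin{rk}
The argument also gives the hypergraph version of Theorem~\ref{thm:dop} from~\cite{DOP24}. Let $\cH$ be a hypergraph on $V(G)$ in which each vertex lies in at most $D$ edges, where $D\ge2$, and each edge has size at least $m\coloneqq\ceil{2\ln D+3\ln\ln D}+11$. Then $G$ has a proper colouring with at most $\Delta(G)+m+1$ colours in which every edge of $\cH$ has an odd colour.

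To see this, define validity with the edges of $\cH$ in place of the neighbourhoods, and run the proof of Lemma~\ref{lem:count} for all $S\subseteq V(G)$, enforcing only (P) in the definition of $\cE$. By Lemma~\ref{lem:estimate} with $D$ in place of $\Delta$, each of the at most $D$ edges through $v$ spoils at most $c(S-v)/D$ colourings of $\cE$.
\end{rk}

\end{document}
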